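# Generalised Cut Elimination for Deep Inference with Least and Greatest Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** MAV is a Deep Inference system that combines the multiplicatives and additives of Linear Logic with a self-dual non-commutative connective, *seq*. Atkey and Kokke proved semantically that Cut and the other *up* rules can be removed from MAV proofs, also in the presence of additive units and exponentials. They left the Kleene star and fixed points open.

We prove generalised cut elimination for μMAV, which adds arbitrarily nested least and greatest fixed points, with induction and coinduction, to all these connectives.

Normal μMAV proofs still mention invariants. We remove these too, using calculi that approximate greatest fixed points up to an ordinal $\kappa$. From some ordinal $\Theta$ onwards, these calculi prove exactly the structures valid in complete MAV-algebras, and so admit every rule of μMAV.

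For the multiplicative-additive fragment without seq, a countable ordinal suffices. With seq it does not: Cut is inadmissible for every infinite $\kappa\le\omega_1$.

**Keywords:** Linear Logic, Deep Inference, Fixed Points, Algebraic Semantics

## 1 Introduction

We extend the generalised cut-elimination theorem of Atkey and Kokke [1, Sec. 4] to least and greatest fixed points. We do so first for finite proofs with invariants, and then for well-founded infinitary proofs without them. We also show that the second result needs approximations beyond the first uncountable ordinal.

### 1.1 MAV, Fixed Points, and Invariants

Guglielmi's BV [9] adds sequential composition to Multiplicative Linear Logic. Its rules act anywhere inside a formula, which Tiu [16] showed to be necessary. Horne's MAV [11] extends BV with additives, and Guglielmi and Straßburger's NEL [10] extends it with exponentials. The rules of these systems come in dual pairs. *Generalised cut elimination* says that the *up* member of each pair is redundant.

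The first proofs of this property were syntactic. Atkey and Kokke [1] gave a semantic proof in the tradition of Okada [14], applying the Chu construction to ideals of structures. Their strongest result covers MAV with additive units and exponentials. These systems have no induction principle for iteration or recursion, and [1, Sec. 6] proposes the Kleene star and general fixed points as future work.

Fixed points are well understood in Sequent Calculus. Baelde and Miller [2, 3] introduced μMALL and proved cut elimination for it. De, Jafarrahmani and Saurin [8] gave a phase-semantic proof, which Suzuki, Grellois and Sano [15] adapted to the intuitionistic case. Their coinduction rules ask for an invariant, so even a cut-free proof may contain formulas unrelated to its conclusion.

Invariants can be replaced by approximants. For the modal μ-calculus, it is enough to unfold least fixed points and use an $\omega$-rule for greatest ones [12, 13]. Das, De and Saurin [5] study an $\omega$-branching system for μMALL. If *both* fixed points are cut off at the same ordinal, μMALL has cut elimination at every ordinal (De [7], Das and Pshenitsyn [6]), but induction is in general lost. None of these systems includes seq.

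### 1.2 Contribution and Content of this Paper

Section 2 defines the finitary system μMAV and an invariant-free calculus $\mathsf N_\kappa$ for each infinite ordinal $\kappa$. Section 3 constructs their models. Our results are as follows.

1. Every structure provable in μMAV has a normal proof (Theorem 4.3). There is no restriction on the nesting, alternation or guardedness of fixed points.
2. There is an ordinal $\Theta$ such that, for all $\kappa\ge\Theta$, the calculus $\mathsf N_\kappa$ proves exactly the valid structures. It then admits Cut, the other up rules, induction and coinduction (Theorem 4.7).
3. For the formulas of μMALL, a countable ordinal can replace $\Theta$ (Proposition 4.8). In general, Cut is inadmissible in $\mathsf N_\kappa$ whenever $\omega\le\kappa\le\omega_1$ (Theorem 5.7). One counterexample serves for all countable $\kappa$.

The use of ideals and the Chu construction is due to Atkey and Kokke. For (1), we combine it with fixed points taken relative to a set of candidates, an idea from [2, 8]. For (2), we use ideals closed under infinitary additives. For (3), we construct a model that controls the failure of seq to distribute over the additives. We work in ZFC.

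## 2 The System μMAV

Fix countable sets of atoms $p$ and variables $X$. *Prestructures* are given by

$$F,G::=X\mid p\mid\overline p\mid I\mid F\lhd G\mid F\otimes G\mid F⅋G\mid \&_{j<n}F_j\mid\oplus_{j<n}F_j\mid{!F}\mid{?F}\mid\mu X.F\mid\nu X.F$$

where $n\in\{0,2\}$. The nullary additives are the units $\top$ and $0$. A *structure* $P,Q,R,S$ is a prestructure without free variables. By a *connective* we mean any constructor other than a variable, a literal or a binder. We write $F[S]$ for the substitution of $S$ for $X$.

Duality $\overline F$ exchanges $p$ with $\overline p$, $\otimes$ with $⅋$, $\&$ with $\oplus$, $!$ with $?$, and $\mu$ with $\nu$. It fixes $I$ and variables, and $\overline{F\lhd G}=\overline F\lhd\overline G$. Thus $\overline{F[S]}=\overline F[\overline S]$. For a structure $P$, we abbreviate $\overline P⅋F$ to $P\multimap F$.

As in [1], rules rewrite a conclusion to a premise.

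| Rule | Name |
|---|---|
| $P⅋\overline P\to I$ | Interact |
| $(P\otimes Q)⅋R\to P\otimes(Q⅋R)$ | Switch |
| $(P\lhd Q)⅋(R\lhd S)\to(P⅋R)\lhd(Q⅋S)$ | Sequence |
| $\&_{j<n}I\to I$ | Tidy |
| $\oplus_{j<n}P_j\to P_k$, for $k<n$ | Choose |
| $(\&_{j<n}P_j)⅋R\to\&_{j<n}(P_j⅋R)$ | External |
| $\&_{j<n}(P_j\lhd Q_j)\to(\&_{j<n}P_j)\lhd(\&_{j<n}Q_j)$ | Medial |
| $!I\to I$ | Empty |
| ${!P}⅋{?Q}\to{!(P⅋Q)}$ | Promote |
| $?P\to I$ | Weaken |
| $?P\to{?P}⅋P$ | Absorb |
| $?P\to{??P}$ | Dig |
| $\mu X.F\to F[\mu X.F]$ | Unfold |
| $\nu X.F\to S$, provided $\overline S⅋F[S]\to^*I$ | Invariant |

Each rule $P\to Q$ has a *co-rule* $\overline Q\to\overline P$, with the same proviso if there is one. The co-rules form the up fragment. CoInteract is the deep form of Cut, and CoInvariant is induction.

**Definition 2.1.** *Derivability* $\to^*$ in μMAV is the least preorder on structures for which all connectives are monotone and which contains:

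- the rules and co-rules;
- both directions of the monoid laws for $(\lhd,I)$ and of the commutative monoid laws for $(\otimes,I)$ and $(⅋,I)$.

*Normal derivability* is defined in the same way, but without co-rules, with Interact restricted to atoms and fixed points, and with a normal derivation required in the proviso of Invariant. A *proof* of $P$ is a derivation $P\to^*I$.

**Remark 2.2.** Without fixed points, exponentials and additive units, these are the derivations and normal derivations of [1]. The treatment of fixed points, including the retention of Interact for them, follows Baelde [2]. The usual form of coinduction is a special case: if $F[S]\to^*S$, then $\overline S⅋F[S]\to^*I$, so $\nu X.F\to S$.

We next replace Invariant by a rule that involves no guessing.

**Definition 2.3.** Let $\kappa$ be an infinite ordinal. The *$\kappa$-prestructures* are the well-founded terms of the grammar above, where $n$ may be any ordinal $\le\kappa$ and $\nu$ is replaced by binders $\nu^\alpha$ for $\alpha\le\kappa$. The closed ones are *$\kappa$-structures*.

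The calculus $\mathsf N_\kappa$ is normal derivability on $\kappa$-structures, with Interact restricted to atoms and with Invariant replaced by

$$\nu^\alpha X.F\to\&_{\beta<\alpha}F[\nu^\beta X.F].\tag{Approx}$$

For a structure $P$, let $P^\kappa$ be the result of replacing every $\nu$ by $\nu^\kappa$. We write $\vdash_\kappa P$ if $P^\kappa\to^*I$ in $\mathsf N_\kappa$.

The rules of $\mathsf N_\kappa$ are analytic in the sense of [1]. They only rearrange, copy, discard or unfold what is already present.

## 3 Semantic Models for μMAV

We interpret structures in complete MAV-algebras. We then recall how the Chu construction produces such algebras, and apply it to normal derivations.

### 3.1 Complete MAV-algebras

**Definition 3.1.** A *complete MAV-algebra* is a complete lattice $\mathbf A$ with a monotone commutative monoid $(\otimes,I)$, a monotone monoid $(\lhd,I)$, an antitone involution $\neg$ and a monotone operation $!$, such that:

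1. $x\otimes y\le\neg z$ iff $x\le\neg(y\otimes z)$;
2. $\neg I=I$ and $\neg(x\lhd y)=\neg x\lhd\neg y$;
3. $(w\lhd x)\otimes(y\lhd z)\le(w\otimes y)\lhd(x\otimes z)$ (the *duoidal law*);
4. $I\le{!I}$, $\ {!x}\le I$, $\ {!x}\le{!x}\otimes x$, $\ {!x}\le{!!x}$, and ${!x}\otimes{!y}\le{!(x\otimes y)}$.

Define $⅋$ and $?$ by duality, and put $x\multimap y=\neg x⅋y$. Then $x\otimes y\le z$ iff $x\le y\multimap z$. Hence $\otimes$ preserves joins, $⅋$ preserves meets, and $x\otimes(y⅋z)\le(x\otimes y)⅋z$. Substituting units in the duoidal law gives

$$x\otimes y\le x\lhd y,\qquad x\otimes(y\lhd z)\le(x\otimes y)\lhd z,\qquad x\otimes(y\lhd z)\le y\lhd(x\otimes z).\tag{1}$$

Any algebra satisfying conditions 1–3 has a *trivial exponential*: let $!x=I$ if $I\le x$, and let $!x$ be the least element otherwise.

For a monotone map $\varphi$, define the *approximants* $\varphi^{(\alpha)}=\bigwedge_{\beta<\alpha}\varphi(\varphi^{(\beta)})$. They decrease with $\alpha$ and are monotone in $\varphi$. They lie above the greatest fixed point, and equal it once $|\alpha|>|\mathbf A|$.

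**Definition 3.2.** A *model* consists of a complete MAV-algebra $\mathbf A$, a valuation $v$ of the atoms, and a set $D\subseteq\mathbf A$ closed under $\neg$.

Given an assignment $\rho$ of elements of $\mathbf A$ to variables, we define $[\![F]\!]_\rho$ by interpreting $p$ as $v(p)$, $\overline p$ as $\neg v(p)$, the additives as meets and joins, and the other connectives as themselves. For the binders, put $\varphi(x)=[\![F]\!]_{\rho[X:=x]}$ and

$$[\![\mu X.F]\!]_\rho=\bigwedge\{d\in D\mid\varphi(d)\le d\},\qquad[\![\nu X.F]\!]_\rho=\bigvee\{d\in D\mid d\le\varphi(d)\},\qquad[\![\nu^\alpha X.F]\!]_\rho=\varphi^{(\alpha)}.$$

A model is *standard* if $D=\mathbf A$, so that $\mu$ and $\nu$ denote the least and greatest fixed points. A structure or $\kappa$-structure $P$ is *valid* if $I\le[\![P]\!]$ in every standard model.

Induction on $F$ shows that $[\![F]\!]_\rho$ is monotone in $\rho$ and that $[\![F[S]]\!]_\rho=[\![F]\!]_{\rho[X:=[\![S]\!]]}$. It also gives $[\![\overline F]\!]_{\neg\rho}=\neg[\![F]\!]_\rho$ when no $\nu^\alpha$ occurs in $F$.

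**Theorem 3.3 (Soundness).** The implication "if $P\to^*Q$ then $[\![Q]\!]\le[\![P]\!]$" holds

1. for μMAV, in every model where $D$ contains the value of every structure;
2. for $\mathsf N_\kappa$, in every standard model.

*Proof.* We use induction on derivations. Interact, Switch and External follow from residuation. Sequence is the dual of the duoidal law. Tidy, Choose and Medial follow from the lattice laws and monotonicity. Empty, Weaken, Absorb and Dig are the first four laws for $!$, up to duality. Promote follows from ${!(x⅋y)}\otimes{!\neg y}\le{!((x⅋y)\otimes\neg y)}\le{!x}$. Approx is an equality.

For Unfold, let $m=[\![\mu X.F]\!]$. Whenever $d\in D$ and $\varphi(d)\le d$, we have $\varphi(m)\le\varphi(d)\le d$. Hence $\varphi(m)\le m$.

For Invariant, the induction hypothesis for the proviso gives $[\![S]\!]\le\varphi([\![S]\!])$. Since $[\![S]\!]\in D$, we get $[\![S]\!]\le[\![\nu X.F]\!]$.

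Applying $\neg$ gives the co-rules. ∎

### 3.2 Duoidal Quantales and the Chu Construction

**Definition 3.4.** A *duoidal quantale* is a complete lattice $L$ with a commutative monoid $(\cdot,1)$ that preserves joins in each argument, and a monotone monoid $(\lhd,1)$, such that $(w\lhd x)(y\lhd z)\le wy\lhd xz$. We write $\Rightarrow$ for the residual of multiplication.

Let $\mathrm{Chu}(L)$ consist of the pairs $x=(x^+,x^-)$ in $L$ with $x^+x^-\le1$ [4]. Put $x\le y$ when $x^+\le y^+$ and $y^-\le x^-$.

**Proposition 3.5** (Atkey and Kokke [1, Sec. 3.4.3]). On $\mathrm{Chu}(L)$, the operations

$$I=(1,1),\qquad\neg x=(x^-,x^+),\qquad x\lhd y=(x^+\lhd y^+,\;x^-\lhd y^-),$$

$$x\otimes y=\bigl(x^+y^+,\;(y^+\Rightarrow x^-)\wedge(x^+\Rightarrow y^-)\bigr)$$

give monoids and an involution as in Definition 3.1, satisfying conditions 1–3.

The order is complete, with $\bigvee_jx_j=(\bigvee_jx_j^+,\bigwedge_jx_j^-)$ and meets given dually. For $u\in L$, let $\eta(u)=(u,u\Rightarrow1)$.

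**Lemma 3.6.**

1. $\eta$ preserves products, the unit and joins.
2. $\eta(u)\le x$ iff $u\le x^+$.
3. $(x\multimap y)^+\le x^+\Rightarrow y^+$, with equality if $x$ is in the image of $\eta$.

*Proof.* Part 1 follows by residuation. For part 2, if $u\le x^+$ then $x^-\le x^+\Rightarrow1\le u\Rightarrow1$. For part 3, we have $(x\multimap y)^+=(y^-\Rightarrow x^-)\wedge(x^+\Rightarrow y^+)$. When $x=\eta(u)$, the second term is below the first, because $(u\Rightarrow y^+)\,u\,y^-\le1$. ∎

### 3.3 Ideals of Structures

In this subsection and Section 4.1, $\to^*$ is either normal derivability in μMAV or derivability in $\mathsf N_\kappa$. Structures and arities $n$ are those of the chosen calculus.

**Definition 3.7.** An *ideal* is a set $U$ of structures such that $P\to^*Q\in U$ implies $P\in U$, and $\&_{j<n}P_j\in U$ whenever all $P_j\in U$. We write $\langle U\rangle$ for the ideal generated by a set $U$.

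**Proposition 3.8.** The ideals form a duoidal quantale $\mathrm{Idl}$ under inclusion, with

$$1=\{P\mid P\to^*I\},\qquad UV=\langle U⅋V\rangle,\qquad U\lhd V=\{R\mid R\to^*P\lhd Q\text{ for some }P\in U,\ Q\in V\},$$

where $U⅋V$ is taken elementwise.

*Proof.* Ideals are closed under intersections, so they form a complete lattice. The set $1$ is an ideal by Tidy. If $R_j\to^*P_j\lhd Q_j$ for all $j$, then $\&_jR_j\to^*(\&_jP_j)\lhd(\&_jQ_j)$ by Medial. So $U\lhd V$ is an ideal. The monoid laws for $\lhd$ are inherited from structures.

For any set $U$ and ideal $W$, the set $U\Rightarrow W=\{R\mid R⅋P\in W\text{ for all }P\in U\}$ is an ideal by External. Applying this in each argument gives $\langle U\rangle\langle V\rangle=\langle U⅋V\rangle$ for arbitrary sets $U,V$. Multiplication is therefore a commutative monoid with residual $\Rightarrow$, and so it preserves joins.

The duoidal law need only be checked on generators of its left side, where it is Sequence. ∎

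A *?-context* is a structure $\Delta={?Q_1}⅋\cdots⅋{?Q_k}$ with $k$ finite. For $k=0$ it is $I$.

**Proposition 3.9.** $\mathrm{Chu}(\mathrm{Idl})$ is a complete MAV-algebra with

$$!x=\eta\langle\{\Delta\in x^+\mid\Delta\text{ is a ?-context}\}\rangle.$$

*Proof.* Monotonicity is clear. By Lemma 3.6, it suffices to check each law for $!$ on generators of the positive part of its left side.

The law $I\le{!I}$ holds because $I$ is a ?-context, and $!x\le I$ holds by Weaken. Dig, two uses of Absorb, and Weaken give ${?Q}\to^*{?Q}⅋{?Q}$. Hence $\Delta\to^*\Delta⅋\Delta$, which gives $!x\le{!x}\otimes x$. Every generator of $(!x)^+$ is a ?-context in $(!x)^+$, so $!x\le{!!x}$. Finally, if $\Delta\in x^+$ and $\Delta'\in y^+$, then $\Delta⅋\Delta'$ is, up to the monoid laws, a ?-context in $x^+y^+$. ∎

## 4 Semantic Cut-Elimination and Proof Normalisation

We work in $\mathrm{Chu}(\mathrm{Idl})$ with the valuation $v(p)=\eta\langle\overline p\rangle$. Our aim is to show that $P\in[\![P]\!]^-$. Once this is known, $I\le[\![P]\!]$ implies $P\in I^-=1$, which says that $P$ has a proof in the chosen calculus.

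### 4.1 Connectives

The following lemma adapts the inductive steps of [1, Sec. 4] to arbitrary elements of the algebra.

**Lemma 4.1.** We have $p\in v(p)^-$ and $\overline p\in(\neg v(p))^-$. If $\circ$ is a connective and $P_j\in x_j^-$ for each of its arguments, then $\circ(\vec P)\in(\circ(\vec x))^-$.

*Proof.* The first claim follows from atomic Interact, and the second holds by definition. The cases $I$, $⅋$ and $\lhd$ are immediate, since the relevant negative parts are $1$, $x^-y^-$ and $x^-\lhd y^-$.

The negative part of a meet is an ideal containing every $P_j$, so it contains $\&_jP_j$. The negative part of a join is $\bigcap_jx_j^-$, which contains $\oplus_jP_j$ by Choose.

Let $P\in x^-$ and $Q\in y^-$. For $R\in y^+$ we have $Q⅋R\in1$, and so

$$(P\otimes Q)⅋R\to P\otimes(Q⅋R)\to^*P.$$

Thus $P\otimes Q\in y^+\Rightarrow x^-$. Symmetrically $P\otimes Q\in x^+\Rightarrow y^-$, so $P\otimes Q\in(x\otimes y)^-$.

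For a ?-context $\Delta\in x^+$ we have $P⅋\Delta\in1$. Dig, Promote and Empty give ${!P}⅋\Delta\to^*{!(P⅋\Delta)}\to^*{!I}\to I$. Hence $!P\in(!x)^-$.

Finally, $?P\to^*P$ by Absorb and Weaken. So $?P$ is a ?-context in $x^-$, and is therefore a generator of $(!\neg x)^+=(?x)^-$. ∎

### 4.2 Finite Proofs

Take $\to^*$ to be normal derivability in μMAV. Say that $P$ *names* $x$ if $P\in x^-$ and $\overline P\in x^+$. Let $D$ be the set of elements that have a name.

If $P$ names $x$, then $\overline P$ names $\neg x$. So $D$ is closed under $\neg$ and determines a model. Note also that $P$ names $\eta\langle\overline P\rangle$ whenever $P⅋\overline P\to^*I$.

**Proposition 4.2.** Let $\sigma$ assign structures to variables, and suppose that $\sigma(X)$ names $\rho(X)$ for each $X$ free in $F$. Then $F\sigma$ names $[\![F]\!]_\rho$.

*Proof.* We use induction on the size of $F$. Variables are covered by the assumption. Literals and connectives are covered by Lemma 4.1, applied to them and to their duals. Duality preserves size, so the case of $\mu$ follows from that of $\nu$.

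Consider $\nu X.F$. Write $N=\nu X.G$ for $(\nu X.F)\sigma$, let $\varphi(x)=[\![F]\!]_{\rho[X:=x]}$, and let $z=[\![\nu X.F]\!]_\rho$. The induction hypothesis says:

$$\text{if }S\text{ names }d,\text{ then }G[S]\text{ names }\varphi(d).\tag{2}$$

*We show that $N\in z^-$.* Let $d\in D$ satisfy $d\le\varphi(d)$, and let $S$ name $d$. By (2), $G[S]\in\varphi(d)^-\subseteq d^-$. Since $\overline S\in d^+$, we obtain $\overline S⅋G[S]\in d^+d^-\subseteq1$. So $N\to S$ is a normal instance of Invariant, and $N\in d^-$. The ideal $z^-$ is the intersection of all such $d^-$.

*We show that $\overline N\in z^+$.* Let $d=\eta\langle\overline N\rangle$. By Interact for fixed points, $N$ names $d$, so $d\in D$. By (2), $\overline G[\overline N]\in\varphi(d)^+$, and Unfold gives $\overline N\in\varphi(d)^+$. Lemma 3.6 now yields $d\le\varphi(d)$. Therefore $d\le z$, and $\overline N\in z^+$. ∎

**Theorem 4.3 (Generalised cut elimination).** Every structure provable in μMAV has a normal proof.

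*Proof.* By Proposition 4.2, every structure names its value. All these values thus lie in $D$, and Theorem 3.3 applies. If $P$ is provable, then $I\le[\![P]\!]$, so $P\in[\![P]\!]^-\subseteq1$. ∎

**Corollary 4.4.** A provable structure without $\nu$ has a finite proof that uses no co-rules, no invariants and only atomic Interact. Moreover, μMAV is conservative over MAV.

*Proof.* A normal step from a structure without $\nu$ cannot create a $\nu$. A normal step from an MAV structure is a step of MAV. ∎

### 4.3 Proofs without Invariants

Now take the ideals of $\mathsf N_\kappa$, and use the *standard* model on $\mathrm{Chu}(\mathrm{Idl})$.

**Proposition 4.5.** Let $F$ be a $\kappa$-prestructure. If $\sigma(X)\in\rho(X)^-$ for each $X$ free in $F$, then $F\sigma\in[\![F]\!]_\rho^-$.

*Proof.* We use induction on $F$. By Lemma 4.1, only the binders remain. With $G$ and $\varphi$ as before, the induction hypothesis says that $S\in x^-$ implies $G[S]\in\varphi(x)^-$.

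Let $M=\mu X.G$ and $d=\neg\eta\langle M\rangle$. By Lemma 3.6, $x\le d$ iff $M\in x^-$. From $M\in d^-$ we get $G[M]\in\varphi(d)^-$, and then $M\in\varphi(d)^-$ by Unfold. Hence $\varphi(d)\le d$. The least fixed point of $\varphi$ is therefore below $d$, so its negative part contains $M$.

Next we show $\nu^\alpha X.G\in(\varphi^{(\alpha)})^-$ by induction on $\alpha$. For $\beta<\alpha$, the two induction hypotheses give $G[\nu^\beta X.G]\in\varphi(\varphi^{(\beta)})^-$. Lemma 4.1 for $\&$, followed by Approx, completes the step. ∎

Together with Theorem 3.3, this proves the following.

**Theorem 4.6.** A $\kappa$-structure is provable in $\mathsf N_\kappa$ iff it is valid.

**Theorem 4.7 (Elimination of cuts and invariants).**

1. A structure $P$ is valid iff $\vdash_\kappa P$ for every infinite $\kappa$. In particular, every theorem of μMAV has a proof in every $\mathsf N_\kappa$.
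2. There is a least infinite ordinal $\Theta$ such that, for all $\kappa\ge\Theta$ and all structures $P$, we have $\vdash_\kappa P$ iff $P$ is valid.
3. Let $\kappa\ge\Theta$. If $P\to^*Q$ in μMAV and $\vdash_\kappa Q$, then $\vdash_\kappa P$. This remains true if the provisos of Invariant and CoInvariant are weakened to $\vdash_\kappa\overline S⅋F[S]$.

*Proof.* In a standard model, induction on prestructures gives

$$[\![P]\!]\le[\![P^\lambda]\!]\le[\![P^\kappa]\!]\qquad(\kappa\le\lambda),$$

with equality on the left when $|\lambda|>|\mathbf A|$. Theorem 4.6 then gives part 1, and shows that $\vdash_\lambda P$ implies $\vdash_\kappa P$.

For each invalid $P$, take the least infinite $\kappa$ with $\nvdash_\kappa P$. The supremum of these ordinals is $\Theta$, which proves part 2.

Part 3 follows from part 2 and soundness, whose proof uses only the validity of the provisos. ∎

The next proposition suggests that $\Theta$ might be countable. Section 5 shows that it is not.

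**Proposition 4.8.** There is a countable ordinal $\theta$ such that, for all $\kappa\ge\theta$ and all $P$ without $\lhd$, $!$ and $?$, we have $\vdash_\kappa P$ iff $P$ is valid.

*Proof.* There are countably many structures. So it suffices to find, for each invalid $P$ of this form, a countable $\kappa$ for which $P^\kappa$ is invalid.

Let $P$ fail in $(\mathbf A,v)$, and let $\lambda>|\mathbf A|$ be an infinite cardinal. Take a countable elementary submodel $\mathfrak M$ of a sufficiently large $H(\chi)$ containing $\mathbf A$, $v$ and $\lambda$. For an ordinal $\alpha\in\mathfrak M$, let $\pi\alpha$ be the order type of $\mathfrak M\cap\alpha$. Put $\kappa=\pi\lambda$.

The set $\mathbf B=\mathbf A\cap\mathfrak M$ is a $*$-autonomous sublattice of $\mathbf A$. Its MacNeille completion $\widehat{\mathbf B}$ is again $*$-autonomous, and the embedding preserves $\otimes$, $I$, $\neg$ and all existing meets and joins [17, Ch. 8].

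We claim that, for $F$ in the fragment and assignments in $\mathbf B$, the value of $F^\kappa$ in $\widehat{\mathbf B}$ equals the value of $F$ in $\mathbf A$. In the induction on $F$, only binders need attention. Let the body define $\varphi$ on $\mathbf A$ and $\psi$ on $\widehat{\mathbf B}$. These maps agree on $\mathbf B$, and $\varphi\in\mathfrak M$.

For $\alpha\in\mathfrak M$, elementarity makes $\varphi^{(\alpha)}$ the meet in $\mathbf B$ of the elements $\varphi(\varphi^{(\beta)})$ with $\beta\in\mathfrak M\cap\alpha$. By induction, $\psi^{(\pi\alpha)}=\varphi^{(\alpha)}$. Taking $\alpha=\lambda$ settles $\nu$. Dually, the $\kappa$-th ascending iterate of $\psi$ is the least fixed point of $\varphi$. This element lies in $\mathbf B$ and so is fixed by $\psi$. It is therefore the least fixed point of $\psi$, which settles $\mu$.

Finally, $\widehat{\mathbf B}$ is a duoidal quantale with $\lhd=\otimes$. The map $\eta(x)=(x,\neg x)$ embeds it in $\mathrm{Chu}(\widehat{\mathbf B})$, preserving $\otimes$, $I$, $\neg$ and all joins and meets. It thus preserves approximants and least fixed points. So $P^\kappa$ fails in $\mathrm{Chu}(\widehat{\mathbf B})$ with the trivial exponential. ∎

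## 5 Failure of Cut-Elimination up to $\omega_1$

Say that *Cut is admissible in $\mathsf N_\kappa$* if $\vdash_\kappa P$ and $\vdash_\kappa P\multimap Q$ always imply $\vdash_\kappa Q$. This follows from admissibility of CoInteract, because Switch turns the two premises into $\vdash_\kappa(P\otimes\overline P)⅋Q$.

The idea of the counterexample is that a proof which splits a structure across a seq can choose a countable tree. One half then checks that the tree is well-founded, and the other that it has an infinite branch. In $\mathsf N_\kappa$, the second check only asks for rank at least $\kappa$, so both succeed. Cutting two such proofs together asserts that each of two trees is strictly smaller than the other.

### 5.1 The Counterexample

A *position* is an element of $\mathbb N^3$. A *move* is a vector $(n,0,1)$ or $(0,n,1)$ with $n\in\mathbb N$. The *successors* of $s$ are the positions $s+m$ with $m$ a move.

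We use distinct atoms $e,f,c,c'$ and $a_{u,i},b_{u,i}$ for $u\in\{1,2,3,4\}$ and $i\in\{1,2,3\}$. Put $c_1=c_2=c$ and $c_3=c_4=c'$.

A *monomial* is a commutative product of these atoms other than $e$ and $f$. We identify it with the corresponding tensor. For a position $s$, let $a_u^s=\prod_ia_{u,i}^{s_i}$, and similarly for $b_u^s$. Define the following sets, where $s,t$ range over positions:

$$\begin{aligned}
\mathcal E_u&=\{a_u^sb_u^t\}\cup\{a_u^sb_u^tc_u\},&\mathcal T_u&=\{a_u^sb_u^t\}\cup\{a_u^sb_u^tc_u\mid s\ne t\},\\
\mathcal K_{12}&=\{b_1^tb_2^tc\},&\mathcal K_{34}&=\{b_3^tb_4^tc'\},\\
\mathcal M_u&=\{a_u^m\mid m\text{ a move}\}.
\end{aligned}$$

These sets are *rational*, meaning that they are built from finite sets by union, product and star. For $\mathcal T_u$, take a union over the coordinate in which $s$ and $t$ differ, and use $\{a^kb^l\mid k\ne l\}=(ab)^*(aa^*\cup bb^*)$.

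For each of these sets $\mathcal R$, fix a rational expression. Translate it to a structure $[\mathcal R]$ by reading union as $\oplus$, product as $\otimes$, and the star of $R$ as $\mu X.\,I\oplus(R\otimes X)$.

**Lemma 5.1.** In a standard model, the value of $[\mathcal R]$ is the join of the values of its monomials. For infinite $\kappa$, replacing $\nu$ by $\nu^\kappa$ does not change the value of $\overline{[\mathcal R]}$.

*Proof.* The first claim holds because $\otimes$ preserves joins. For the second, each map $x\mapsto I\wedge(y⅋x)$ preserves nonempty meets, so its $\omega$-th approximant is its greatest fixed point. ∎

Write $\lceil F\rceil_u$ for $e\lhd F$ when $u$ is odd, and for $F\lhd f$ when $u$ is even. Define

$$\begin{gathered}
E_u=\lceil[\mathcal E_u]\rceil_u,\qquad T_u=\lceil[\mathcal T_u]\rceil_u,\qquad K_{12}=e\lhd[\mathcal K_{12}]\lhd f,\qquad K_{34}=e\lhd[\mathcal K_{34}]\lhd f,\\
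\Box_uF=[\mathcal M_u]\multimap F,\qquad\Diamond_uF=\bigoplus_{i=1,2}\mu Z.\,(a_{u,3}\multimap F)\oplus(a_{u,i}\multimap Z)\quad(Z\text{ fresh}),\\
A_u=\mu X.\,E_u\mathbin{\&}(T_u\oplus\Box_uX),\qquad B_u=\nu X.\,T_u\mathbin{\&}\Diamond_uX,\\
S_{uw}=\mu X.\,(E_u\otimes T_w)\mathbin{\&}\bigl((T_u\otimes T_w)\oplus\Diamond_w\Box_uX\bigr).
\end{gathered}$$

The counterexample consists of

$$\begin{aligned}
P_0&=\bigl(K_{12}\multimap(A_1\lhd B_2)\bigr)\otimes\bigl(K_{34}\multimap(B_3\lhd A_4)\bigr),\\
Q_0&=(K_{12}\otimes K_{34})\multimap(S_{13}\lhd S_{42}).
\end{aligned}$$

From now on all models are standard, and we write structures for their values. We write $B_u^\alpha$ for the $\alpha$-th approximant of $B_u$. By Lemma 5.1, passing from $P_0$ to $P_0^\kappa$ only replaces $B_u$ by $B_u^\kappa$, while $Q_0^\kappa$ has the same value as $Q_0$.

### 5.2 The Premises of the Cut

**Lemma 5.2.** Let $\kappa$ be countable. There is a set $W$ of positions that, under the successor relation, is isomorphic to the tree of finite strictly decreasing sequences of ordinals below $\kappa$. Its root is $(0,0,0)$.

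*Proof.* Choose an injection $h$ of the tree into $\mathbb N$ that sends the root to $0$ and increases along branches. Place the root at $(0,0,0)$. Place a node $\tau$ of depth $k\ge1$, with parent $\tau'$, at $(h\tau,h\tau',k)$ if $k$ is odd and at $(h\tau',h\tau,k)$ if $k$ is even. Each child is then a successor of its parent.

Conversely, suppose the position of $\tau$ is a successor of that of $\tau_0$. Then $\tau$ is one level deeper than $\tau_0$, and the two positions agree in one of their first two coordinates. By injectivity, this is not the coordinate holding $h\tau$. Agreement in the other coordinate says that $\tau_0$ is the parent of $\tau$. ∎

**Proposition 5.3.** For countably infinite $\kappa$, every standard model satisfies

$$K_{12}\le A_1\lhd B_2^\kappa\qquad\text{and}\qquad K_{34}\le B_3^\kappa\lhd A_4.$$

Hence $\vdash_\kappa P_0$.

*Proof.* For a set $H$ of positions, with complement $H^{\mathsf c}$, put

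$$d_u(H)=\Bigl\lceil\ \bigvee_{t\in H}b_u^tc_u\ \vee\bigvee_{t\notin H}b_u^t\ \Bigr\rceil_u.$$

Factor $b_1^tb_2^tc$ as $(b_1^tc)\otimes b_2^t$ if $t\in H$, and as $b_1^t\otimes(b_2^tc)$ otherwise. Do the same for $\mathcal K_{34}$. By (1),

$$K_{12}\le d_1(H)\lhd d_2(H^{\mathsf c}),\qquad K_{34}\le d_3(H)\lhd d_4(H^{\mathsf c}).\tag{3}$$

Again by (1),

$$a_u^s\otimes d_u(H)\le E_u\ \text{ for all }s,\qquad a_u^s\otimes d_u(H)\le T_u\ \text{ for }s\notin H.\tag{4}$$

Take $W$ from Lemma 5.2. We first show that $a_u^s\otimes d_u(W)\le A_u$ for all $s$. For $s\notin W$, this follows from (4). For $s\in W$, use well-founded induction. The inequality holds at every successor of $s$, so $a_u^s\otimes d_u(W)\le\Box_uA_u$. Together with (4), this gives the claim.

Next, label each $s\in W$ by the last ordinal in its sequence, and label the root by $\kappa$. We show by induction on the label $\alpha$ of $s$ that $a_u^s\otimes d_u(W^{\mathsf c})\le B_u^\alpha$.

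For each $\beta<\alpha$, some successor $s+m\in W$ has label $\beta$. By the induction hypothesis and the definition of $\Diamond_u$,

$$a_u^s\otimes d_u(W^{\mathsf c})\le a_u^m\multimap B_u^\beta\le\Diamond_uB_u^\beta.$$

The left side is also below $T_u$, by (4). Taking the meet over $\beta<\alpha$ completes the induction.

At the root we obtain $d_u(W)\le A_u$ and $d_u(W^{\mathsf c})\le B_u^\kappa$. Apply the two parts of (3), with $H=W$ and $H=W^{\mathsf c}$ respectively. Theorem 4.6 then gives $\vdash_\kappa P_0$. ∎

**Proposition 5.4.** The structure $P_0\multimap Q_0$ is valid.

*Proof.* Switch gives $\Box_ux\otimes y\le\Box_u(x\otimes y)$. We also have $\Diamond_ux\otimes y\le\Diamond_u(x\otimes y)$. To see this, let $z_i(x)$ be the $i$-th summand of $\Diamond_ux$. By Switch, $y\multimap z_i(x\otimes y)$ is a prefixed point of the map defining $z_i(x)$, so it lies above $z_i(x)$.

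Put $x=B_w\multimap S_{uw}$. Since $B_w=T_w\wedge\Diamond_wB_w$, we get

$$\Box_ux\otimes B_w\le\Diamond_w\Box_u(x\otimes B_w)\le\Diamond_w\Box_uS_{uw}.$$

Using $B_w\le T_w$ as well,

$$\bigl(E_u\wedge(T_u\vee\Box_ux)\bigr)\otimes B_w\le(E_u\otimes T_w)\wedge\bigl((T_u\otimes T_w)\vee\Diamond_w\Box_uS_{uw}\bigr)=S_{uw}.$$

So $x$ is a prefixed point of the map defining $A_u$, and therefore $A_u\otimes B_w\le S_{uw}$. The duoidal law now gives

$$P_0\otimes K_{12}\otimes K_{34}\le(A_1\lhd B_2)\otimes(B_3\lhd A_4)\le S_{13}\lhd S_{42}.\qquad∎$$

### 5.3 A Countermodel

Let $\Gamma$ be the free abelian group on the atoms that occur in monomials. A *grade* is an element of $\mathbb N^2$, whose generators we call $\mathbf e$ and $\mathbf f$.

A *block* is a pair $(g,M)$ of a grade and a set $M\subseteq\Gamma$, where $M$ is nonempty if $g=0$. Put $(g,M)\le(h,N)$ when $g=h$ and $M\subseteq N$. Adding a top element $\infty$ gives a poset $\mathbb B$.

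A *point* is a block $(0,\{\gamma\})$, which we identify with $\gamma$. Let $\mathbb B_0\subseteq\mathbb B$ consist of the points, the blocks of nonzero grade, and $\infty$.

Define a product on $\mathbb B_0$, with $\infty$ absorbing, by

$$(g,M)(h,N)=\begin{cases}(g+h,MN)&\text{if }g=0,\text{ or }h=0,\text{ or }g=h\in\{\mathbf e,\mathbf f,\mathbf e+\mathbf f\},\\(g+h,\varnothing)&\text{otherwise.}\end{cases}$$

This is a monotone commutative monoid. For associativity, note that points act by translation, and that a product of three blocks of nonzero grade has empty second component in either bracketing.

An ordered pair of grades $(g,h)$ *clashes* if both are nonzero and $(g,h)\notin\mathbb N\mathbf e\times\mathbb N\mathbf f$. Increasing either grade preserves a clash. Define $\lhd$ on $\mathbb B$, with $\infty$ absorbing, by

$$(g,M)\lhd(h,N)=\begin{cases}\infty&\text{if }(g,h)\text{ clashes},\\(g+h,MN)&\text{otherwise.}\end{cases}$$

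This is a monotone monoid with the same unit. Three blocks of nonzero grade give $\infty$ in either bracketing, and a factor of grade $0$ has no effect on clashes.

Let $\mathcal L$ be the lattice of lower sets of $\mathbb B_0$. For $U\in\mathcal L$, let $U^\sharp$ be $U$ together with the blocks $(0,M)$ all of whose points lie in $U$. Define

$$UV={\downarrow}\{xy\mid x\in U,\ y\in V\},\qquad U\lhd V=\{r\in\mathbb B_0\mid r\le x\lhd y\text{ for some }x\in U^\sharp,\ y\in V^\sharp\}.$$

So $\lhd$ can gather many points into one block, whereas the product treats them one at a time.

**Proposition 5.5.** $\mathcal L$ is a duoidal quantale.

*Proof.* The product is a commutative monoid and preserves unions. The operation $\lhd$ is monotone and has the same unit.

For associativity of $\lhd$, it suffices to show that $(U\lhd V)^\sharp$ is the downward closure in $\mathbb B$ of $\{x\lhd y\mid x\in U^\sharp,\ y\in V^\sharp\}$. The only case needing an argument is that of $(0,M)\in(U\lhd V)^\sharp$ when no $x\lhd y$ equals $\infty$. Let $M_U$ and $M_V$ be the sets of points in $U$ and $V$. Then $M\subseteq M_UM_V$, so $(0,M)\le(0,M_U)\lhd(0,M_V)$.

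For the duoidal law, let $x_i\in U_i^\sharp$ for $i=1,\dots,4$. Let $r,r'\in\mathbb B_0$ satisfy $r\le x_1\lhd x_2$ and $r'\le x_3\lhd x_4$. We must show that $rr'$ lies in $R=U_1U_3\lhd U_2U_4$.

If some $x_i=\infty$, then $\infty\in R$ and we are done. Otherwise write $x_i=(g_i,M_i)$. The sets $U_1U_3$ and $U_2U_4$ contain blocks of grades $g_1+g_3$ and $g_2+g_4$. If these grades clash, then again $\infty\in R$.

Assume they do not clash. Then neither $(g_1,g_2)$ nor $(g_3,g_4)$ clashes, so $r$ and $r'$ have grades $g_1+g_2$ and $g_3+g_4$. There are three cases.

*One of $r,r'$ is a point.* By symmetry, say $r=\gamma\delta$ with $\gamma\in M_1$ and $\delta\in M_2$. Then $(g_3,\gamma M_3)\in(U_1U_3)^\sharp$ and $(g_4,\delta M_4)\in(U_2U_4)^\sharp$. Their $\lhd$-product is above $rr'$.

*Both have the same grade, which is $\mathbf e$, $\mathbf f$ or $\mathbf e+\mathbf f$.* Absence of a clash means that $g_1=g_3=0$, or $g_2=g_4=0$, or $g_1,g_3\in\mathbb N\mathbf e$ and $g_2,g_4\in\mathbb N\mathbf f$. In each case $g_1+g_2=g_3+g_4$ forces $g_1=g_3$ and $g_2=g_4$. These grades lie in $\{0,\mathbf e,\mathbf f,\mathbf e+\mathbf f\}$. Hence $(2g_1,M_1M_3)\in(U_1U_3)^\sharp$ and $(2g_2,M_2M_4)\in(U_2U_4)^\sharp$. Their $\lhd$-product is above $rr'$.

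*Otherwise,* $rr'=(g_1+g_2+g_3+g_4,\varnothing)$. The lower set $R$ contains a block of this grade, so it contains $rr'$. ∎

Equip $\mathrm{Chu}(\mathcal L)$ with the trivial exponential. Interpret each generator $\gamma$ of $\Gamma$ as $\eta(\{\gamma\})$. Interpret $e$ as $\eta({\downarrow}(\mathbf e,\{1\}))$ and $f$ as $\eta({\downarrow}(\mathbf f,\{1\}))$.

**Lemma 5.6.** In this model:

1. $E_u^+={\downarrow}(g,\mathcal E_u)$ and $T_u^+={\downarrow}(g,\mathcal T_u)$, where $g=\mathbf e$ for odd $u$ and $g=\mathbf f$ for even $u$. Also $K_{12}^+={\downarrow}(\mathbf e+\mathbf f,\mathcal K_{12})$, and likewise for $K_{34}$.
2. $r\in(\Box_ux)^+$ iff $a_u^mr\in x^+$ for every move $m$, and $r\in(\Diamond_ux)^+$ iff this holds for some move $m$.
3. $A_u^+$ and $S_{uw}^+$ are the least fixed points of the maps that their bodies induce on $\mathcal L$.

*Proof.* Taking positive parts preserves products, $\lhd$, meets and joins. By Lemmas 3.6 and 5.1, $[\mathcal R]=\eta(\mathcal R)$, with $\mathcal R$ read as a set of points. This gives part 1 and, by Lemma 3.6(3), the claim about $\Box_u$.

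If $\varphi(x)^+=\psi(x^+)$ for monotone maps $\varphi$ and $\psi$, then positive parts carry the ascending iterates of $\varphi$ to those of $\psi$. The least fixed points therefore correspond. Applied to the summands of $\Diamond_u$, this gives the rest of part 2. Applied again, it gives part 3. ∎

In particular, each element of $A_u^+$ or $S_{uw}^+$ has a *stage*, namely the least ordinal at which it enters the ascending iteration.

### 5.4 The Conclusion of the Cut

**Theorem 5.7.** For every $\kappa$ with $\omega\le\kappa\le\omega_1$, Cut is not admissible in $\mathsf N_\kappa$, even for structures without exponentials. Consequently $\Theta>\omega_1$.

*Proof.* **Countable $\kappa$.** Propositions 5.3 and 5.4, with Theorem 4.7(1), give $\vdash_\kappa P_0$ and $\vdash_\kappa P_0\multimap Q_0$. Since $Q_0^\kappa$ and $Q_0$ have the same value, it remains to refute $Q_0$ in $\mathrm{Chu}(\mathcal L)$.

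Suppose $Q_0$ holds there. Then $(2\mathbf e+2\mathbf f,\mathcal K_{12}\mathcal K_{34})\in S_{13}^+\lhd S_{42}^+$. The first conjunct in the definition of $S_{uw}$ gives

$$S_{13}^+\subseteq{\downarrow}(2\mathbf e,\mathcal E_1\mathcal T_3),\qquad S_{42}^+\subseteq{\downarrow}(2\mathbf f,\mathcal E_4\mathcal T_2).\tag{5}$$

So there are blocks $x=(2\mathbf e,M)\in S_{13}^+$ and $y=(2\mathbf f,N)\in S_{42}^+$ with $\mathcal K_{12}\mathcal K_{34}\subseteq MN$.

Call a pair of positions $(s,t)$ *good* if

$$a_1^sa_3^t\,x\in S_{13}^+\qquad\text{and}\qquad a_2^sa_4^t\,y\in S_{42}^+.$$

The pair of zero vectors is good. Choose a good pair for which $a_1^sa_3^tx$ has least stage.

Write $b_1^sb_2^sc\cdot b_3^tb_4^tc'=\gamma\delta$ with $\gamma\in M$ and $\delta\in N$. By (5) for $x$ and $y$, we have $\gamma=b_1^sb_3^tk$ and $\delta=b_2^sb_4^tk'$, where $k,k'$ are monomials with $kk'=cc'$.

By goodness and (5), $a_1^sa_3^t\gamma\in\mathcal E_1\mathcal T_3$, so $c'$ does not occur in $k$. Likewise $a_2^sa_4^t\delta\in\mathcal E_4\mathcal T_2$, so $c$ does not occur in $k'$. Hence $k=c$ and $k'=c'$. It follows that

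$$a_1^sa_3^t\gamma\notin\mathcal T_1\mathcal T_3\qquad\text{and}\qquad a_2^sa_4^t\delta\notin\mathcal T_4\mathcal T_2.$$

Both memberships must therefore come from the summands $\Diamond_w\Box_uX$. The first gives a successor $t'$ of $t$ such that, for every successor $s''$ of $s$, the block $a_1^{s''}a_3^{t'}x$ lies in $S_{13}^+$ at an earlier stage. The second gives a successor $s'$ of $s$ such that $a_2^{s'}a_4^{t''}y\in S_{42}^+$ for every successor $t''$ of $t$. So $(s',t')$ is good and has an earlier stage, a contradiction.

**The case $\kappa=\omega_1$.** Put

$$\Phi=\bigl(K_{12}\multimap(A_1\lhd(T_2\mathbin{\&}X))\bigr)\oplus(T_2\mathbin{\&}\Diamond_2X),\qquad C=\nu X.\Phi.$$

Let $\varphi$ be the map defined by $\Phi$ in a standard model. By Lemma 5.1, $\Phi^{\omega_1}$ defines the same map. The second summand ensures that $B_2^\beta\le\varphi^{(\beta)}$ for all $\beta$.

Given $\beta<\omega_1$, choose a countably infinite $\lambda>\beta$. By Proposition 5.3,

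$$K_{12}\le A_1\lhd B_2^\lambda\le A_1\lhd(T_2\wedge\varphi^{(\beta)}).$$

Thus $I\le\varphi(\varphi^{(\beta)})$ for all $\beta<\omega_1$, so $I\le\varphi^{(\omega_1)}$. This proves $\vdash_{\omega_1}C$. The structure $C\multimap\Phi[C]$ is valid, so it is provable too. We show that $\Phi[C]^{\omega_1}$, whose value is $\varphi(\varphi^{(\omega_1)})$, fails in $\mathrm{Chu}(\mathcal L)$.

For any $z$, all elements of $A_1^+\lhd(T_2^+\cap z^+)$ have grade $\mathbf e+\mathbf f$. By Lemma 3.6(3), the first summand of $\Phi$ therefore contributes only points to $\varphi(z)^+$. The second contributes only blocks of grade $\mathbf f$.

Write $U_\beta=(\varphi^{(\beta)})^+$, and suppose $I\le\varphi(\varphi^{(\omega_1)})$. The unit point must come from the first summand. So there are $x=(\mathbf e,M)\in A_1^+$ and $y=(\mathbf f,N)\in T_2^+\cap U_{\omega_1}$ with $\mathcal K_{12}\subseteq MN$.

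Call $s$ *good* if $a_1^sx\in A_1^+$ and $a_2^sy\in U_{\omega_1}$. The zero vector is good. Choose a good $s$ for which $a_1^sx$ has least stage.

For each $\beta<\omega_1$, the block $a_2^sy$ enters $\varphi(\varphi^{(\beta)})^+$ through the second summand. Hence $a_2^sN\subseteq\mathcal T_2$, and $a_2^{s_\beta}y\in U_\beta$ for some successor $s_\beta$ of $s$. There are only countably many successors, so one successor $s'$ serves for unboundedly many $\beta$. Since the $U_\beta$ decrease, $a_2^{s'}y\in U_{\omega_1}$.

Now write $b_1^sb_2^sc=\gamma\delta$ with $\gamma\in M\subseteq\mathcal E_1$ and $\delta\in N$. From $a_2^s\delta\in\mathcal T_2$ we get $\delta=b_2^s$ and $\gamma=b_1^sc$. Hence $a_1^sx\notin T_1^+$, so $a_1^sx$ enters $A_1^+$ through $\Box_1X$. Then $a_1^{s'}x$ lies in $A_1^+$ at an earlier stage. So $s'$ is good, contradicting the choice of $s$.

Finally, Cut is admissible for all $\kappa\ge\Theta$ by Theorem 4.7, so $\Theta>\omega_1$. ∎

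## 6 Extensions and Future Work

We have proved generalised cut elimination for MAV with fixed points, both with and without invariants. The same proofs cover several related systems.

**Kleene star.** The structure $\mu X.\,I\oplus P\oplus(X\lhd X)$ denotes the least element above $I$ and $P$ that is closed under seq. Theorems 4.3 and 4.7 apply to it, to the one-sided stars $\mu X.\,I\oplus(P\lhd X)$ and $\mu X.\,I\oplus(X\lhd P)$, and to their duals.

**Infinitary additives.** On $\kappa$-structures without binders, duality is defined, and general Interact and all co-rules are sound. By Theorem 4.6 they are admissible, for every infinite $\kappa$. In particular, the star defined as the sum of all finite $\lhd$-powers has generalised cut elimination with countable proofs.

**No exponentials.** All results hold for the language without $!$ and $?$. One omits their cases and gives each algebra the trivial exponential.

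We have not determined the value of $\Theta$. Theorem 4.7 shows that it exists, and Theorem 5.7 that it exceeds $\omega_1$. It would be interesting to know whether it exceeds the continuum.

Our proofs have not been mechanised, and the interpretation of fixed points in Section 4.2 is impredicative. Whether Theorem 4.3 has a predicative proof, of the kind envisaged in [1], remains open.
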